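# Intensity doubling for cable-graph loop soups holds exactly in dimensions six and higher

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lupu and Werner proved that for $d\ge7$ the large cycles in critical loop-soup clusters on the cable graph of $\mathbb Z^d$ converge to a Brownian loop soup of twice the critical intensity. We prove this in the critical dimension $d=6$ and show that it fails for $d=3,4,5$. For every $d\ge6$ we prove a stronger, quantitative statement. There is a second loop soup with the same occupation field, whose large loops trace the extra cycles and are asymptotically independent, in total variation, of the large loops of the first.

## 1. Introduction

### 1.1 Setting and previous results

Let $d\ge3$. Distances are in the sup norm unless stated otherwise, $B(x,t)$ is the lattice ball, and $V_N=B(0,N-1)$. For finite $V\subset\mathbb Z^d$, let $\mathcal L_V$ be the critical Brownian loop soup on the cable graph, killed at the vertices outside $V$. Its intensity $\mu$ is half the oriented loop measure. Put $\mathcal L=\mathcal L_{V_N}$.

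The occupation field $\widehat{\mathcal L}$ is half the square of the cable Gaussian free field, whose sign clusters are the clusters of loops [Lu16]. Let $\omega$ be the graph on $V_N$ formed by the *open* edges, those along which $\widehat{\mathcal L}>0$. A *cluster* is a component $K$ of $\omega$. We write $\mathcal L_K$ for the loops in the corresponding cable cluster. Diameters and distances of loops refer to the closed lattice walks they induce. A *cycle* is a simple cycle.

For a closed curve $\gamma$, let $w(\gamma)$ be the largest Euclidean distance from $\gamma$ to a codimension-two affine subspace around which it has nonzero index, or $0$ if there is none. Let $w(K)$ be the maximum of $w$ over the cycles of $K$.

Intensity doubling was conjectured by Lupu [Lu22] for $d>8$, and possibly for $d>6$. The best previous result is the theorem of Lupu and Werner [LW]. For $d\ge7$, $\beta>4/(d-2)$ and $\gamma>2/(d-4)$, the number of clusters with $w(K)\ge\varepsilon N$ is asymptotically Poisson. Each such cluster is of one of two types, each with conditional probability $1/2+o(1)$:

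1. It contains one macroscopic loop and no other loop larger than $N^\beta$. This loop is within Hausdorff distance $N^\beta$ of a cycle determined by the cluster.
2. It contains no loop larger than $N^\beta$, and its large cycle is created by loops smaller than $N^\gamma$.

At $d=6$ both thresholds equal $1$, and the first-moment bounds of [LW] no longer tend to zero.

Gao [G] has since determined the order of the one-arm probability for $d=6$. For $d\le5$, Cai and Ding [CD26] constructed the scaling limit of the clusters, in which distinct Brownian loops are glued together; see also [DPR26]. Large cycles in high-dimensional Bernoulli percolation are studied in [CW]. To my knowledge, intensity doubling for $d=6$ has remained open.

### 1.2 Large cycles and the twin soup

Let $Z(K)$ be the cycle space of $K$ over $\mathbb F_2$. A closed walk $\gamma$ defines an element $[\gamma]\in Z(K)$, the set of edges it crosses an odd number of times. Let $Z_t(K)$ be the span of the cycles of diameter less than $t$, and put
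$$\rho(K)=\max\{t\in\mathbb N: Z_t(K)\ne Z(K)\},$$
with $\rho(K)=0$ for a tree. Thus $\rho(K)\ge t$ means that $K$ has a cycle which is not a sum of cycles smaller than $t$.

For each $K$ that is not a tree, fix deterministically a nonzero linear form $\chi_K$ on $Z(K)$ that vanishes on $Z_{\rho(K)}(K)$. Call a closed walk *odd* if $\chi_K([\gamma])=1$. Then:
$$\text{an odd closed walk contains an odd cycle, so its diameter is at least }\rho(K).\tag{1}$$
Let $\Gamma(K)$ be an odd cycle $\Gamma$ minimising $\max_{\Gamma'}\max_{v\in\Gamma}\operatorname{dist}(v,\Gamma')$, where $\Gamma'$ ranges over odd cycles. Ties are broken by a fixed rule.

Set $\xi_K=\sum_{\ell\in\mathcal L_K}\chi_K([\ell])\in\mathbb F_2$. By (F1) and (F2) below, given $\widehat{\mathcal L}$ the families $\mathcal L_K$ are independent and the $\xi_K$ are fair coins.

Given $\widehat{\mathcal L}$, we may therefore sample independently the coins and families $\mathcal L_K^0,\mathcal L_K^1$, where $\mathcal L_K^i$ has the law of $\mathcal L_K$ conditioned on $\xi_K=i$. Put
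$$\mathcal L_K=\mathcal L_K^{\xi_K},\qquad \mathcal L'_K=\mathcal L_K^{1-\xi_K}.$$
Keeping all other loops defines the **twin soup** $\mathcal L'$. It has the same law and the same occupation field as $\mathcal L$, and its coins are $\xi'_K=1-\xi_K$.

### 1.3 Results

Put $\theta_N=1/\log N$ if $d=6$, and $\theta_N=1$ if $d\ge7$. Constants $c,C$ depend only on $d$ unless indicated.

**Theorem 1.** Let $d\ge6$, $r\ge2$, $3r\le R\le L/20$ and $L\le N$. Put
$$\delta=\theta_NN^dL^{2-d}\big(r^{4-d}+N^2R^{2-d}\big).$$
With probability at least $1-C\delta$, the following hold for every $\ell\in\mathcal L$ of diameter at least $L$ and its cluster $K$, and also with the two soups interchanged.

- **(a)** $\xi_K=1$, $\;Z(K)=Z_R(K)\oplus\mathbb F_2[\ell]$, and $\operatorname{diam}\ell-2r\le\rho(K)\le\operatorname{diam}\ell$.
- **(b)** All other loops of $\mathcal L_K$, and all loops of $\mathcal L'_K$, have diameter less than $R$.
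- **(c)** The loops of $\mathcal L'$ that meet $\ell$ have diameter less than $r$, and they cover $\ell$.
- **(d)** The Hausdorff distance between $\ell$ and $\Gamma(K)$ is at most $r$.

Conversely, by (1), every cluster with $\rho(K)\ge L$ contains a loop of diameter at least $L$. It comes from $\mathcal L$ if $\xi_K=1$, and from $\mathcal L'$ if $\xi_K=0$.

The relevant scales are as follows.

| | $r_N$ | $R_N$ | $\eta_N$ |
|---|---|---|---|
| $d=6$ | $N(\log N)^{-1/2}$ | $N(\log N)^{-1/4}$ | $1/\log N$ |
| $d\ge7$ | $N^{2/(d-4)}$ | $N^{4/(d-2)}$ | $N^{6-d}$ |

For $L=\varepsilon N$, $r=\lambda r_N$, $R=\lambda R_N$ and $\lambda\ge1$, we have $\delta\le C_\varepsilon\lambda^{4-d}$. If $r,R,L$ are all of order $N$, then $\delta\asymp\eta_N$.

Let $\mu^c$ be the intensity of the critical continuum Brownian loop soup in $(-1,1)^d$, and let $m_\varepsilon=\mu^c(\operatorname{diam}\ge\varepsilon)$.

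**Theorem 2 (intensity doubling).** Let $d\ge6$ and $0<\varepsilon\le1$.

1. Let $\mathcal B,\mathcal B'$ be the sets of loops of diameter at least $\varepsilon N$ in $\mathcal L,\mathcal L'$. For every $\kappa>0$, the law of $(\mathcal B,\mathcal B')$ is within total variation distance $C_{\varepsilon,\kappa}\eta_N^{1-\kappa}$ of that of two independent copies of $\mathcal B$.
2. The point process $\{\Gamma(K)/N:\rho(K)\ge\varepsilon N\}$ converges in law, for the Hausdorff metric, to the Poisson process with intensity $2\mu^c$ restricted to diameters at least $\varepsilon$.
3. The number of clusters with $w(K)\ge\varepsilon N$ converges in law to a Poisson variable of mean $2\mu^c(w\ge\varepsilon)$. Let $\lambda\to\infty$ with $\lambda R_N=o(N)$. With probability tending to one, each such cluster contains a loop $\ell$ of $\mathcal L$ or $\mathcal L'$ with $w(\ell)\ge\varepsilon N$ that satisfies (a)–(d) for $r=\lambda r_N$ and $R=\lambda R_N$.

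The coins are exactly fair given the field. Part 3 and Markov's inequality therefore give the conditional-probability statements of [LW], now for all $d\ge6$. For $d\ge7$ they also remove the polynomial losses in $\beta$ and $\gamma$, and improve the Hausdorff error from $N^{4/(d-2)+o(1)}$ to $\lambda N^{2/(d-4)}$.

The range of dimensions and the rate $\eta_N$ in Theorem 1 are optimal. Put $\eta_N=1$ for $d\le5$.

**Theorem 3.** For every $d\ge3$ and large $N$, the probability that two loops of $\mathcal L$ of diameter at least $N/2$ lie in the same cluster is of order $\eta_N$. If $d\in\{3,4,5\}$ and $\varepsilon\le1/2$, then
$$\limsup_{N\to\infty}\mathbb E\,\#\{K:\rho(K)\ge\varepsilon N\}<2m_\varepsilon .$$
In these dimensions Theorem 2(2) therefore fails along every subsequence.

The combination of parity switching, resampling and first-moment bounds comes from [LW]. The analytic input for $d=6$ is Gao's escape estimate (F4). The new ingredients are the cycle-space argument, the twin coupling, and a way of extracting two escape factors from every obstruction to doubling.

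## 2. Known results used

A lattice path with $n$ steps has *weight* $(2d)^{-n}$. The paths from $x$ to $y$ have total weight $G(x,y)\asymp(1\vee|x-y|)^{2-d}$. We use standard Green function and hitting estimates [LL]. Put
$$g_t(x,y)=(1\vee|x-y|\vee t)^{2-d}.$$
Stopping a path when it is first at distance at least $t/2$ from $y$ shows that
$$\text{paths from $x$ to $y$ of diameter at least $t$ have total weight at most }Cg_t(x,y).\tag{2}$$
The $\mu$-mass of the loops inducing a given nonconstant closed walk is at most the weight of that walk.

Let $\operatorname{Esc}(x,A)$ be the probability that simple random walk from $x\in A$ never returns to $A$, so that $\operatorname{cap}A=\sum_{x\in A}\operatorname{Esc}(x,A)$. Local times are normalised so that holding times at vertices are standard exponentials.

**(F1) Restriction** ([W]; [LW, §2]). Given the loops in the cable cluster of a vertex, the other loops form a loop soup in the complement of the closure of that cluster. Exploring clusters successively shows that, given $\widehat{\mathcal L}$, the families $\mathcal L_K$ and the family of remaining loops are independent.

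**(F2) Parity** [W, Proposition 4]. For the soup in any finite $V$, given the occupation field, $\sum_\ell[\ell]$ is uniform on the cycle space of the open graph.

**(F3) Dynkin's isomorphism, combined with the sign coupling of [Lu16].** Let $\nu_{xy}$ be the measure on cable Brownian paths from $x$ to $y$ in $V_N$, whose mass is the killed Green function. Let $\widehat\wp$ be the local time field of a path $\wp$. For $F\ge0$,
$$\mathbb E\Big[2\sqrt{\widehat{\mathcal L}_x\widehat{\mathcal L}_y}\,F(\widehat{\mathcal L});\,x\leftrightarrow y\Big]=\int\mathbb E\,F(\widehat{\mathcal L}+\widehat\wp)\,\nu_{xy}(d\wp).$$

**(F4) Weighted escape estimate** [G, §1.2 and §5]. Let $d=6$ and $s\ge2$. Superpose the soup in the cable box of radius $s$ and an independent cable Brownian motion from $0$, stopped at distance $s$. Let $f_s$ be the total local time at $0$, and $A_s$ the vertex set of the cluster of $0$. Then
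$$\mathbb E\big[f_s^{-1/2}\operatorname{Esc}(0,A_s)\big]\le C(\log s)^{-1/2}.$$

**(F5) Convergence of loops** [LT, SS]. Restricted to diameters at least $\varepsilon N$ and rescaled by $1/N$, the measure $\mu$ converges weakly to the finite measure $\mu^c|_{\operatorname{diam}\ge\varepsilon}$, for the uniform distance modulo parametrisation.

**(F6) Tails**, used only for Theorem 3. For the soup in all of $\mathbb Z^d$, the cluster $K_0$ of the origin satisfies $\mathbb P[\operatorname{cap}K_0\ge T]\ge cT^{-1/2}$ for $T\ge1$ [DPR23]. (Cable and vertex capacities of a cluster are comparable.) It reaches distance $n$ with probability at most $C(n^{d-2}\eta_n)^{-1/2}$ [CD24, CD25, G].

## 3. Counting the obstructions

In Sections 3 and 4 the parameters are those of Theorem 1, and $L_0=L/10$. We may assume that $N$ is large. If $d=6$ we may also assume $r\ge N^{3/4}$, since otherwise $\delta\ge1$.

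### 3.1 A two-point estimate

For $d=6$, put $s=\lceil N^{1/4}\rceil$ and $S=\lceil N^{1/2}\rceil$, and partition $\mathbb Z^6$ into cubes of side $S$.

- The *cell* of $x$ is its component in $\omega$ restricted to its cube.
- The vertex $x$ is *interior* if $B(x,2s)$ is contained both in its cube and in $V_N$.
- A pair $(x,y)$ is *regular* if both points are interior and $|x-y|\ge20S$.
- For interior $x$, let $e(x)$ be the probability, given $\omega$, that simple random walk from $x$ leaves $B(x,2s)$ before returning to the cell of $x$.

For $d\ge7$, no pair is called regular. For regular pairs put $q(x,y)=e(x)e(y)$ and $\vartheta(x,y)=\theta_N$. For all other pairs put $q=\vartheta=1$.

Let $b\ge1$, and assume $b\ge N^{3/4}/2$ if $d=6$. Summing over $x,y\in V_N$, we have
$$\sum_{|x-y|\le b}\vartheta\, g_0\le C\theta_NN^db^2,\qquad \sum_{x,y}\vartheta\, g_0\,g_b\le C\theta_NN^db^{4-d}.\tag{3}$$
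For $d=6$, only $O(N^{6-1/4})$ vertices are not interior. Irregular pairs thus contribute at most $C(N^6S^2+N^{6-1/4}b^2)$ to the first sum, which is negligible. The second bound follows from the first by dyadic summation.

Write $x\leftrightarrow_ty$ if $x$ and $y$ are connected and every open path between them has diameter at least $t$.

**Lemma 4.** $\mathbb E[q(x,y);\,x\leftrightarrow_ty]\le C\vartheta(x,y)g_t(x,y)$.

*Proof.* The case $x=y$ is trivial. Otherwise, by (F3), the left side equals
$$\int\mathbb E\Big[\frac{q(x,y)\mathbf 1\{x\leftrightarrow_ty\}}{2\sqrt{f(x)f(y)}}\Big]\nu_{xy}(d\wp),$$
where everything is evaluated in the field $f=\widehat{\mathcal L}+\widehat\wp$. The edges crossed by $\wp$ are open for $f$. So only paths whose lattice walk has diameter at least $t$ contribute.

Given this walk, $f(x)$ and $f(y)$ dominate independent standard exponentials, whose inverse square roots are integrable. With (2), this proves the bound for irregular pairs.

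For a regular pair, cut $\wp$ when it first reaches distance $s$ from $x$, and when it is last at distance $s$ from $y$. By the Markov property and reversibility, the first piece and the reversed last piece are independent stopped Brownian motions. Given them, the middle piece is governed by $\nu_{x'y'}$, where $x',y'$ are the cutting points. Its walk has diameter at least $t-4s$, so its mass is at most $Cg_t(x,y)$.

Let $f_s^x,A_s^x$ be the objects in (F4) built from the first piece and the loops in the box of radius $s$ around $x$. Then $f(x)\ge f_s^x$, and the cell of $x$ contains $A_s^x$. A walk started outside $B(x,2s)$ avoids $B(x,s)$ forever with probability at least $c$. Hence
$$e(x)f(x)^{-1/2}\le C(f_s^x)^{-1/2}\operatorname{Esc}(x,A_s^x).$$
The same holds at $y$, and the two right-hand sides are independent. Applying (F4) twice gives the factor $C/\log N$. ∎

### 3.2 Three first moments

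For $\ell\in\mathcal L$, let $\omega^\ell$ be the open graph of $\mathcal L\setminus\{\ell\}$. If $\ell$ visits a vertex, then every edge of $\omega\setminus\omega^\ell$ has an endpoint on $\ell$.

Write the walk of $\ell$ as $(\ell_i)_{i\in\mathbb Z/n}$. A vertex *touches $\ell$ at time $i$* if it is equal or adjacent to $\ell_i$. A *chord of type $(a,b,t)$* consists of vertices $x,y$ touching $\ell$ at times $i,j$, such that:

- $x\leftrightarrow_ty$ in $\omega^\ell$;
- the two arcs of $\ell$ between $i$ and $j$ have diameters at least $a$ and $b$, in some order.

If $i=j$, the two arcs are a point and the whole loop.

**Lemma 5.** The expected number of each of the following is at most $C\delta$.

- **(A)** Loops with a chord of type $(L_0/2,r,0)$, $(L_0/2,0,r)$ or $(r/2,0,L_0)$.
- **(B)** Pairs of distinct loops in one cluster with $\operatorname{diam}\ell_1\ge L_0$ and $\operatorname{diam}\ell_2\ge R$.
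- **(C)** Pairs of distinct loops in one cluster with $\operatorname{diam}\ell_1\ge L_0$, $\operatorname{diam}\ell_2\ge r$ and $\operatorname{dist}(\ell_1,\ell_2)\le2r$.

*Proof.* By the Mecke formula, we may integrate the distinguished loops against $\mu$ and treat the other loops as an independent soup, with open graph $\omega$.

*Moving a contact point when $d=6$.* Suppose that $x_0$ touches $\ell$ at time $i$, and that $\ell$ leaves $B(x_0,3S)$. Let $A$ be the cell of $x_0$. Follow $\ell$ from time $i$ until it leaves this ball. Let $i'$ be the last time in this stretch at which $\ell$ is in $A$ or adjacent to $A$.

Then $\ell_{i'}\notin A$, since otherwise the next time would also qualify. Choose a neighbour $x\in A$ of $\ell_{i'}$. Insert the detour $\ell_{i'}\to x\to\ell_{i'}$, which changes the weight by a constant factor, and cut the walk at $x$.

The path that now starts at $x$ leaves $B(x,2s)$ before returning to $A$. If $x$ is interior, the possible initial segments, up to this exit, have total weight at most $e(x)$.

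*(A).* We claim that the expected number of loops with a chord of type $(a,b,t)$ is at most
$$C\sum_{x,y}\vartheta(x,y)\,g_a(x,y)\,g_b(x,y)\,g_t(x,y).\tag{4}$$
Let $x_0,y_0$ be the vertices of the chord. If $d\ge7$, or if $d=6$ and $|x_0-y_0|<20S$, cut the loop at the two touching times. For fixed $\omega,x_0,y_0$, the two paths have total weight at most $Cg_ag_b$ by (2). Lemma 4 then bounds this contribution by (4).

Otherwise move both contact points. The two stretches involved are disjoint. We obtain $x,y$ with $|x-y|\ge18S$ and $x\leftrightarrow_{t-2S}y$. We also obtain two paths, one from $x$ to $y$ and one back, of diameters at least $a-6S$ and $b-6S$. They determine the walk of the loop.

For a regular pair, apply (2) to each path after its initial escape segment. For an irregular pair, apply (2) directly. Since $|x-y|\ge18S$, changing $a$, $b$ or $t$ by $O(S)$ changes the corresponding $g$ by a bounded factor. So for fixed $\omega,x,y$ the total weight is at most $Cq(x,y)g_ag_b$, and Lemma 4 gives (4).

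For each of the three types in (A), $g_ag_bg_t\le CL^{2-d}g_0g_{r/2}$. By (3), the sum is at most $C\theta_NN^dL^{2-d}r^{4-d}$.

*(B).* Take a shortest open path between the two loops. Its interior gives vertices $x,y$, touching $\ell_1,\ell_2$ respectively, that are connected without either loop. If the path has no interior vertex, take $x=y$ to be its first vertex. If $d=6$ and $|x-y|\ge20S$, move both contact points.

By (2), the two closed paths have total weight at most $Cq(x,y)L^{2-d}R^{2-d}$. Lemma 4 and (3) give the bound $C\theta_NN^{d+2}L^{2-d}R^{2-d}$.

*(C).* Proceed as in (B), restricting to $b\le\operatorname{diam}\ell_2<2b$, where $b=2^kr$ and $k\ge0$. Now $\ell_1$ must also visit $B(y,5b)$. Closed paths from $x$ of diameter at least $L_0$ that visit this ball have total weight at most
$$CL^{2-d}b^{d-2}g_b(x,y).\tag{5}$$
To see this, put $D=|x-y|$.

- If $D\le100b$, ignore the visit and use (2).
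- If $D>100b$ and $D\ge L_0/4$, hitting the ball and then returning to $x$ costs at most $C(b/D)^{d-2}D^{2-d}$.
- If $100b<D<L_0/4$, the path both hits the ball and reaches distance $L_0/2$ from $x$. The two possible orders cost at most $C(b/D)^{d-2}L^{2-d}$ and $C(b/L)^{d-2}D^{2-d}$.

Each case gives (5). For $d=6$, the same bounds apply after an initial escape segment, because $s=o(r)$.

The closed path from $y$ contributes a factor $Cb^{2-d}$. So the total weight is at most $Cq(x,y)L^{2-d}g_b(x,y)$. Lemma 4 and (3) give $C\theta_NN^dL^{2-d}b^{4-d}$, and we sum over $k$. ∎

## 4. Proof of Theorem 1

For a loop $\ell$ with cluster $K$, write $K^\ell=K\cap\omega^\ell$. This graph is a union of clusters of $\omega^\ell$.

### Step 1. The good event

We also exclude two further kinds of loop $\ell$.

- **(D)** $\operatorname{diam}\ell\ge L_0$ and $Z(K^\ell)\not\subset Z_R(K)$.
- **(E)** $\rho(K)\ge L_0$, the form $\chi_K$ is nonzero on $Z(K^\ell)$, and one of the following holds: either $\operatorname{diam}\ell\ge R$, or $\operatorname{diam}\ell\ge r$ and $\operatorname{dist}(\ell,\Gamma)\le2r$ for every odd cycle $\Gamma$.

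Apply the Mecke formula, and condition on $\ell$ and on the occupation field of the other loops. This determines $K$, $K^\ell$, and whether (D) or (E) holds. By (F2), the sum of the classes of the other loops in $K$ is uniform on $Z(K^\ell)$.

In case (D), choose a linear form on $Z(K)$ that vanishes on $Z_R(K)$ but not on $Z(K^\ell)$. With conditional probability at least $1/2$, it is nonzero on some other loop in $K$. That loop has diameter at least $R$, so it forms a pair (B) with $\ell$.

In case (E), with conditional probability at least $1/2$ some other loop $\ell_1$ in $K$ is odd. By (1), $(\ell_1,\ell)$ is then a pair (B) or (C).

Hence the expected numbers of loops (D) and (E) are at most $C\delta$. Let $\mathcal G$ be the event that none of (A)–(E) occurs in $\mathcal L$ or in $\mathcal L'$. Then $\mathbb P[\mathcal G^c]\le C\delta$. The rest of the proof is deterministic on $\mathcal G$.

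### Step 2. Shortening a cycle

Let $\ell$ be a loop in $K$ of diameter at least $r$. A cycle of $K$ that avoids the vertices of $\ell$ lies in $K^\ell$. Cut any other cycle at its vertices on $\ell$, and call the pieces *links*.

Deleting the two end vertices of a link leaves a path in $K^\ell$, its *inner part*. For a one-edge link, take its first vertex as the inner part. In both cases the ends of the inner part are equal or adjacent to the ends of the link.

Between any two times, one of the two arcs of $\ell$ has diameter at least $\frac12\operatorname{diam}\ell$. Since (A) does not occur, every inner part can be replaced by a path in $K^\ell$ with the same ends and diameter less than $L_0$. If $\operatorname{diam}\ell\ge L_0$, we can and do take the new path of diameter less than $r$.

Call this operation *shortening*. It changes the class of the cycle by an element of $Z(K^\ell)$.

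### Step 3. The cluster of a large loop

Let $\ell\in\mathcal L$ have diameter at least $L_0$, and recall that $L_0\ge2R\ge6r$. Regard its walk as a map on the circle $\mathbb T=\mathbb R/n\mathbb Z$. Call an arc of $\mathbb T$ *short* if its image has diameter less than $r$. Since there is no chord of type $(L_0/2,r,0)$, we have:

(∗) If two vertices connected in $\omega^\ell$ touch $\ell$ at times $i$ and $j$, then $i$ and $j$ are joined by a unique short arc.

We define a continuous map $\tau:K\to\mathbb T$. For a vertex $v$ on $\ell$, let $\tau(v)$ be a time at which $\ell$ visits $v$. For each component of $K$ with the vertices of $\ell$ deleted, choose a neighbouring vertex $v$ on $\ell$ and map the whole component to $\tau(v)$. By (∗), the images of the two ends of any remaining edge are joined by a short arc. Map the edge onto that arc.

The degree of $\tau\circ\gamma$ modulo 2 defines a linear form $\deg$ on $Z(K)$.

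*First, $\deg[\ell]=1$.* By (∗), each integer time $i$ is joined to $\tau(\ell_i)$ by a short arc. The arcs for $i$ and $i+1$, the interval $[i,i+1]$, and the image of the edge $\ell_i\ell_{i+1}$ form a closed path in $\mathbb T$. Its image under $\ell$ has diameter less than $3r+1<L_0$. So this path does not cover $\mathbb T$, and it is contractible. Hence $\tau\circ\ell$ is homotopic to the identity.

*Second, if $\deg[\gamma]=1$ for a closed walk $\gamma$ in $K$, then*
$$\operatorname{dist}(v,\gamma)<r\quad\text{for every vertex $v$ of }\ell.\tag{6}$$
Indeed, $\tau\circ\gamma$ covers $\mathbb T$. Each nondegenerate arc in it is short and ends at $\tau(u)$ for some vertex $u$ of $\gamma$ on $\ell$.

In particular, such a $\gamma$ has diameter at least $\operatorname{diam}\ell-2r\ge R$. So $\deg$ vanishes on $Z_R(K)$, and $\rho(K)\ge\operatorname{diam}\ell-2r$.

*Third, $Z(K)=Z_R(K)+\mathbb F_2[\ell]$.* Since (D) does not occur, $Z(K^\ell)\subset Z_R(K)$. Take a cycle that meets $\ell$ and shorten it. Then replace each link, from $u$ to $v$ say, by the part of $\ell$ along the short arc from $\tau(u)$ to $\tau(v)$, which exists by (∗).

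Each such replacement adds the class of a closed walk of diameter less than $2r+2\le R$. The result is $\ell\circ\sigma$ for some closed walk $\sigma$ on $\mathbb Z/n$. Its class is $[\ell]$ times the winding number of $\sigma$. This proves the third claim.

It follows that $Z(K)/Z_R(K)$ is one-dimensional and that $\chi_K=\deg$. Thus $\ell$ is odd, and (1) gives $\rho(K)\le\operatorname{diam}\ell$. Since (B) does not occur, all other loops of $\mathcal L_K$ have diameter less than $R$, so $\xi_K=1$.

This proves (a) and the first half of (b) for all loops of diameter at least $L_0$. The same argument applies to $\mathcal L'$.

For (d), take an odd cycle $\Gamma_0$ contained in $\ell$. By (6), each of its vertices is within $r$ of every odd cycle. By minimality the same is true of $\Gamma(K)$, which therefore lies within $r$ of $\Gamma_0\subset\ell$. Conversely, $\ell$ lies within $r$ of $\Gamma(K)$ by (6).

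### Step 4. The same cluster in the twin soup

Now assume $\operatorname{diam}\ell\ge L$, so that $\rho(K)\ge L/2$. Let $\ell'\in\mathcal L'_K$ have diameter at least $r$. Since $\xi'_K=0$, Step 3 applied to $\mathcal L'$ gives $\operatorname{diam}\ell'<L_0$.

Work in the soup $\mathcal L'$ and shorten cycles relative to $\ell'$. A shortened cycle stays within $L_0+1$ of $\ell'$. Its diameter is less than $3L_0+2\le L/2$, so it is not odd. Since $K$ has an odd cycle, $\chi_K$ is nonzero on $Z(K^{\ell'})$.

As (E) does not occur, $\operatorname{diam}\ell'<R$, which completes (b). For the same reason, some odd cycle is at distance more than $2r$ from $\ell'$. By (6), $\operatorname{dist}(\ell,\ell')>r\ge2$, so $\ell$ and $\ell'$ do not meet on the cable graph.

Finally, the two soups have the same occupation field, so $\mathcal L'$ covers $\ell$. This proves (c). ∎

## 5. Proof of Theorem 2

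**Part 1.** Apply Theorem 1 with $L=\varepsilon N$, $R=L/20$ and $r=L/60$. Then $\mathbb P[\mathcal G^c]\le C_\varepsilon\eta_N$.

Let $\mathcal U$ be the union of $\mathcal B$ and $\mathcal B'$, each loop marked by the soup it comes from. Let $\mathcal U^*$ consist of the loops that are the only member of $\mathcal U$ in their cluster. Let $\mathcal B^*$ be the part of $\mathcal U^*$ coming from $\mathcal B$. On $\mathcal G$ we have $\mathcal U^*=\mathcal U$.

Without its marks, $\mathcal U^*$ is a function of the families $(\mathcal L_K^0,\mathcal L_K^1)_K$. Given these families, its marks are independent fair coins. So on each of the $2^k$ patterns of marks, the $k$-th factorial moment measure of $\mathcal U^*$ equals that of $\mathcal B^*$.

Let $\Pi$ be the marked union of two independent copies of $\mathcal B$. On each pattern, its factorial moment measure equals that of the Poisson process $\mathcal B$, which dominates that of $\mathcal B^*$.

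Let $F$ be a measurable function of finite configurations with values in $[0,1]$. Möbius inversion gives $F(\zeta)=\sum_{A\subset\zeta}\widetilde F(A)$ with $|\widetilde F(A)|\le2^{|A|}$. Hence
$$|\mathbb EF(\mathcal U^*)-\mathbb EF(\Pi)|\le\sum_k4^k\,\mathbb E\Big[\binom{|\mathcal B|}k-\binom{|\mathcal B^*|}k\Big]\le\mathbb E\big[5^{|\mathcal B|};\mathcal G^c\big].$$
The variable $|\mathcal B|$ is Poisson with bounded mean. Hölder's inequality therefore bounds the right side by $C_{\varepsilon,\kappa}\eta_N^{1-\kappa}$. Adding $\mathbb P[\mathcal U\ne\mathcal U^*]$ proves Part 1.

**Part 2.** The functionals $\operatorname{diam}$ and $w$ are Lipschitz for the uniform distance and homogeneous under dilation. Neither has an atom at a positive value under $\mu^c$. Otherwise scale invariance would give an atom at every smaller positive value, contradicting $\sigma$-finiteness.

Apply Theorem 1 with $L=\varepsilon N$, $r=\lambda r_N$ and $R=\lambda R_N$, where $\lambda\to\infty$ and $R=o(N)$. By (F5), with probability tending to one, neither soup has a loop with diameter in $[L,L+2r]$.

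Then (1), (a) and (b) give a bijection between $\mathcal U$ and the clusters with $\rho(K)\ge L$. By (d), each loop is within $o(N)$ of the corresponding $\Gamma(K)$. Part 1 and (F5) conclude the proof.

**Part 3.** We use the following observation of [LW, §4.1], which holds in every dimension.

**Lemma 6.** Let $t\ge4$ and $c_0=1/(4\sqrt d)$. Given the occupation field, a cluster with $w(K)\ge t$ contains a loop of diameter at least $c_0t$ with probability at least $1/2$.

*Proof.* Fix a possible graph $K$, together with a cycle $\Gamma$ and a subspace $\Delta$ witnessing $w(K)\ge t$. Let $V'$ be the set of vertices of $V_N$ at Euclidean distance at least $t/2$ from $\Delta$. Condition on the field of $\mathcal L_{V'}$ and on the loops of $\mathcal L\setminus\mathcal L_{V'}$. This determines $\widehat{\mathcal L}$. Suppose that $K$ is a cluster.

If a loop of $\mathcal L\setminus\mathcal L_{V'}$ meets $\Gamma$, that loop is large enough. Otherwise $\Gamma$ lies in a cluster $K'\subset K$ of $\mathcal L_{V'}$. The indices around $\Delta$ of closed walks in $K'$ form a group $g\mathbb Z$ with $g\ge1$.

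The index divided by $g$, taken modulo 2, is a nonzero linear form on $Z(K')$. By (F2), with probability at least $1/2$ some loop of $\mathcal L_{V'}$ in $K'$ winds around $\Delta$. Such a loop is large enough. ∎

Take $L=c_0\varepsilon N/2$, with $r,R$ as in the statement. We apply Lemma 6 twice.

First, the expected number of clusters with $w(K)\ge\varepsilon N$ and $\rho(K)<L$ is at most twice the expected number of loops of diameter at least $2L$ in clusters with $\rho(K)<L$. There are no such loops on $\mathcal G$, and their number is dominated by a Poisson variable of bounded mean. So this expectation tends to zero.

Thus, with probability tending to one, every cluster with $w(K)\ge\varepsilon N$ contains a loop $\ell$ of one of the two soups that has diameter at least $L$ and satisfies (a)–(d).

Second, apply the Mecke formula and Lemma 6 to $\mathcal L\setminus\{\ell\}$. The expected number of loops $\ell$ with $\operatorname{diam}\ell\ge L$ and $w(K^\ell)\ge\varepsilon N/2$ is at most twice the expected number of pairs (B). So we may assume that neither soup has such a loop.

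Now let $\Gamma\subset K$ be a cycle with nonzero index around $\Delta$, at Euclidean distance at least $\varepsilon N$ from it. Since $w(K^\ell)<\varepsilon N/2$, it meets $\ell$. Transform it into $\ell\circ\sigma$ as in Step 3.

Shortening changes $\Gamma$ by closed walks in $K^\ell$ at distance at least $\varepsilon N-Cr\ge\varepsilon N/2$ from $\Delta$, and these have index zero. The second replacement changes it by closed walks of diameter $o(N)$ that meet $\Gamma$, and these also have index zero.

So $\ell\circ\sigma$ has nonzero index. Hence $\ell$ has nonzero index and $\sigma$ covers $\mathbb T$, which puts all of $\ell$ within $r$ of $\Gamma$. Therefore $w(\ell)\ge\varepsilon N-Cr$.

By (F5) and the absence of atoms, with probability tending to one no loop has $w(\ell)\in[\varepsilon N-Cr,\varepsilon N)$. Conversely, $w(K)\ge w(\ell)$ always holds. So the clusters with $w(K)\ge\varepsilon N$ correspond bijectively to the loops of the two soups with $w(\ell)\ge\varepsilon N$. Part 1 and (F5) give the Poisson limit. ∎

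## 6. Proof of Theorem 3

Let $p_N$ be the probability in the theorem. The bound $p_N\le C\eta_N$ is trivial for $d\le5$ and follows from Lemma 5(B) for $d\ge6$. We prove the lower bound.

Put $n=\lfloor N/10\rfloor$ and $V=B(0,2n)$. Until the last step, clusters and connections refer to $\mathcal L_V$. Let $K_x$ be the cluster of $x$, and put $h(x)=\operatorname{Esc}(x,K_x)$. The last-exit decomposition gives
$$\sum_{x'\in K_x}G(x,x')h(x')=1.\tag{7}$$

**Clusters of large capacity.** Call a cluster *big* if its capacity is at least $T=an^{d-2}\eta_N$, and let $J$ be the number of big clusters. For $x\in B(0,n)$, an infinite-volume cluster of $x$ that does not reach distance $n$ from $x$ is also a cluster of $\mathcal L_V$. So for a small fixed $a$, (F6) gives $\mathbb P[K_x\text{ is big}]\ge cT^{-1/2}$.

The two-point bound $\mathbb P[x\leftrightarrow y]\le CG(x,y)$ of [Lu16] gives $\mathbb E\sum_K|K|^2\le Cn^{d+2}$. By Cauchy–Schwarz,
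$$cn^dT^{-1/2}\le\mathbb E\sum_{K\text{ big}}|K|\le(\mathbb EJ)^{1/2}(Cn^{d+2})^{1/2}.$$
Thus
$$\mathbb EJ\ge c/\eta_N.\tag{8}$$

**Large loops.** The loops of $\mathcal L$ of diameter at least $N/2$ do not fit in $V$, so they are independent of $\mathcal L_V$. Their number is Poisson with mean of order one. It is therefore enough to show that two independent loops, drawn from their normalised intensity, hit a common cluster with probability at least $c\eta_N$.

Let $l_x,l'_x$ be the numbers of visits of these two loops to $x$. For $x,x'\in V$,
$$\mathbb El_x\ge cn^{2-d},\qquad\mathbb E[l_xl_{x'}]\le Cn^{2-d}G(x,x').\tag{9}$$
Indeed, weighting the loop measure by $l_x$ gives half the weight measure on closed paths from $x$. For the first bound, count the paths that exit $B(0,8n)$ and return to $x$ within $V_N$. For the second, one of the two arcs between the marked visits has diameter at least $N/4$, and (2) applies.

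**The case $d\le5$.** Explore the clusters one at a time. By (F1) and monotonicity in the domain,
$$\mathbb P[J\ge k+1]\le\mathbb P[J\ge k]\,\mathbb P[J\ge1].$$
With (8), this gives $\mathbb P[J\ge1]\ge c$.

Given a big cluster $K$, (7) and (9) show that $\sum_{x\in K}h(x)l_x$ has first moment at least $cn^{2-d}\operatorname{cap}K$ and second moment at most $Cn^{2-d}\operatorname{cap}K$. So each of the two loops hits $K$ with probability at least $c$, independently. Hence $p_N\ge c$.

**The case $d\ge6$.** By (8),
$$\sum_{x,y}\mathbb E[h(x)h(y);x\leftrightarrow y]=\mathbb E\sum_K(\operatorname{cap}K)^2\ge T^2\,\mathbb EJ\ge c\theta_Nn^{d+2}.$$
Apply Lemma 4 and (3) in the box $V$, noting that $h(x)h(y)\le q(x,y)$. For fixed $\kappa$ and large $N$, the pairs with $|x-y|\le\kappa n$ contribute at most $C\kappa^2\theta_Nn^{d+2}$. So for a small fixed $\kappa$,
$$\Sigma:=\sum_{|x-y|>\kappa n}\mathbb E[h(x)h(y);x\leftrightarrow y]\ge c\theta_Nn^{d+2}.$$
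Put
$$Y=\sum_{|x-y|>\kappa n}\mathbf 1\{x\leftrightarrow y\}\,h(x)h(y)\,l_x\,l'_y .$$
By (9), $\mathbb EY\ge cn^{4-2d}\Sigma$ and
$$\mathbb EY^2\le Cn^{4-2d}\,\mathbb E\sum_{(x,y)}h(x)h(y)\sum_{(x',y')}G(x,x')h(x')\,G(y,y')h(y'),$$
where both sums run over connected pairs at distance more than $\kappa n$.

By (7), the pairs $(x',y')$ in $K_x$ contribute at most $1$ to the inner sum. For the other pairs, condition on the cable cluster of $x$. By (F1) and $h\le1$, their expected contribution is at most
$$C(\kappa n)^{2-d}\sum_{x',y'\in V}G(x,x')G(y,y')\le C_\kappa n^{6-d}\le C_\kappa .$$
Hence $\mathbb EY^2\le Cn^{4-2d}\Sigma$, and
$$\mathbb P[Y>0]\ge\frac{(\mathbb EY)^2}{\mathbb EY^2}\ge cn^{4-2d}\Sigma\ge c\eta_N .$$

**Failure of doubling for $d\le5$.** Return to the clusters of $\mathcal L$. The coins $\xi_K$ are fair in every dimension. By (1), a cluster with $\rho(K)\ge\varepsilon N$ and $\xi_K=1$ contains a loop of $\mathcal B$. Since $\varepsilon\le1/2$, two loops of $\mathcal B$ share a cluster with probability at least $p_N\ge c$. Therefore
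$$\mathbb E\,\#\{K:\rho(K)\ge\varepsilon N\}\le2\big(\mathbb E|\mathcal B|-p_N\big)\le2m_\varepsilon-2c+o(1).$$
By Fatou's lemma, no subsequential limit of this count is Poisson with mean $2m_\varepsilon$. ∎
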